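\documentclass{amsart}

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\wPre}{\mathsf{wPre}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\ren}[1]{\langle #1 \rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{--- #1:}\par\noindent}

\title{A short proof of initiality for syntax and semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

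\begin{document}

\begin{abstract}
We give a short, self--contained proof of Ahrens' theorem that every 2--signature with classic inequations has an initial representation.

Earlier proofs first establish initiality for pure syntax with substitution, and then add reductions. We take instead the elements definable by terms in the product of all representations. The laws of substitution and all monotonicity conditions are inherited from the product. What remains is to show that definable elements are closed under substitution, and this takes one induction.

A further induction identifies the result with the freely generated terms, ordered by the generated reduction relation. Initiality for pure syntax follows as a corollary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We give a new proof of the main theorem of \citet{ahrens16}, which characterizes a language with variable binding and reduction rules by a universal property.

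Such a language is specified by a \emph{2--signature} $(S,A)$. Here $S$ lists the constructors with the number of variables they bind, and $A$ is a set of inequations standing for reduction rules. A \emph{representation} of $(S,A)$ is a preorder--valued relative monad that interprets the constructors and validates the inequations. The theorem says that there is an initial representation whenever the inequations are \emph{classic}, which is a condition on their codomains. We prove it under the same hypotheses, and we use no result from the literature.

\subsection{Summary}

The original proof has two stages.
\begin{enumerate}
\item It starts from the theorem of \citet{hm07} that the terms over $S$ form the initial representation in monads on sets. Behind this theorem lie the definition of renaming and substitution on terms, the proof of the monad laws, and the proof that evaluation in any representation commutes with renaming and substitution. An adjunction then transfers the result to relative monads.
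\item It orders the terms by comparing their values in all representations of $(S,A)$. It then verifies in turn that substitution is monotone, that the constructors are monotone, that $A$ is satisfied, and that the result is initial.
\end{enumerate}
Most of the work is in the first stage. We remove that stage, together with the two monotonicity arguments of the second.

Let $P$ be the product of all representations of $(S,A)$. It satisfies the axioms of a representation of $S$, since each factor does, but it is too large to be one. Let $I\subseteq P$ consist of the values of terms. Then $I$ is small, contains the variables and is closed under the constructors. Lem.~\ref{lem:closure} shows that it is closed under the substitution \emph{of $P$}. So $I$ inherits every axiom, and the projections are the initial morphisms.

The saving comes from the order of the steps. Substitution is never defined on terms, so no equation about it has to be proved by induction. Its laws are available from the start, and the one substantial induction proves only a membership statement.

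This proves the theorem (Thm.~\ref{thm:main}). To recover the description of the initial representation as well, we show that distinct terms have distinct values in $P$ (Prop.~\ref{prop:terms}).

\subsection{Related Work}

\paragraph{Purely syntactic results}
Initiality for syntax with binding and substitution goes back to \citet{fpt99}, who use monoidal categories and strengths. \citet{mu04} construct substitution by a generalized iteration scheme, and \citet{hm07} formulate initiality with modules over monads. \citet{la25} unify these three approaches. The elementary alternative is a chain of inductions on terms, which includes four lemmas on composites of renamings and substitutions \citep{bhkm12}. All these approaches construct substitution on the syntax and then verify its laws.

\paragraph{Incorporating semantics}
The closest work is that of \citet{ahrens16}. The definitions and the theorem are his. So are two ingredients of our proof: the idea of ordering terms through all representations at once, and the use of naturality to verify the inequations. His simply--typed version \citep{ahrens19} has the same two stages. \citet{ahlm19} treat equations by taking a quotient of the initial pure syntax, and \citet{ahlm20} build on this to treat graphs of reductions and rules with hypotheses. We know of no earlier proof of the theorem that avoids initiality for pure syntax.

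\paragraph{Sources of the method}
Finding a free algebra inside a product is the method of \citet{birkhoff35}. It is used for ordered algebras by \citet{bloom76}, and it underlies Freyd's initial object theorem \citep[Sect.~V.6]{maclane}. Handling renamings before general substitutions is standard \citep{ar99}, and \citet{mcbride05} handles both by one traversal. The strengthened induction hypothesis in Lem.~\ref{lem:closure} is of the kind familiar from Kripke logical relations. In Prop.~\ref{prop:terms}, binders act on functions as in \citet{aczel80} and \citet{sun99}, and a term is read back from its value by counting binders as in \citet{bs91} and \citet{atkey09}. Our contribution is to combine these devices into a proof that needs no syntactic theory of substitution.

\subsection{Synopsis}
Sec.~\ref{sec:monads} recalls relative monads and modules. Sec.~\ref{sec:signatures} recalls 2--signatures, proves the theorem (Sec.~\ref{sec:initiality}) and describes the initial representation (Sec.~\ref{sec:description}). Sec.~\ref{sec:conclusion} concludes.

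\section{Relative Monads \& Modules}\label{sec:monads}

We spell out the definitions of \citet{ahrens16} in terms of elements.

To speak of a category of monads on $\Set$ one needs a convention on size. We fix a Grothendieck universe containing $\mathbb N$ and call its members \emph{small}. The objects of $\Set$ and of the category $\Pre$ of preordered sets are small, and $X,Y,Z$ range over small sets.

\subsection{Modules over Relative Monads}

Let $\Delta:\Set\to\Pre$ give each set the discrete preorder. A monotone map out of $\Delta X$ is just a map out of $X$. Relative monads on $\Delta$ \citep{acu10} therefore take the following form.

\begin{definition}[Relative Monad]
A \emph{monad $R$ on $\Delta$} consists of small preordered sets $R(X)$, maps $\eta:X\to R(X)$, and, for each map $f:X\to R(Y)$, a monotone \emph{substitution} map $R(X)\to R(Y)$, written $p\mapsto p[f]$, such that
\begin{equation}\label{eq:monad}
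\eta(x)[f]=f(x),\qquad p[\eta]=p,\qquad p[f][g]=p\bigl[x\mapsto f(x)[g]\bigr].
\end{equation}
A \emph{morphism} $h:Q\to R$ is a family of monotone maps $Q(X)\to R(X)$ with $h\circ\eta=\eta$ and $h(p[f])=h(p)[h\circ f]$.
\end{definition}

We call the elements $\eta(x)$ \emph{variables}. The \emph{renaming} of $p\in R(X)$ along $u:X\to Y$ is $p\ren{u}:=p[\eta\circ u]$. By \eqref{eq:monad},
\begin{equation}\label{eq:rename}
\eta(x)\ren{u}=\eta(u(x)),\qquad p\ren{\id}=p,\qquad p\ren{u}\ren{v}=p\ren{v\circ u}.
\end{equation}

\begin{definition}[Module]
An \emph{$R$--module} $M$ consists of small preordered sets $M(X)$ and, for each $f:X\to R(Y)$, a map $M(X)\to M(Y)$, written $p\mapsto p[f]$, satisfying the last two laws of \eqref{eq:monad}. A \emph{morphism of modules} is a family of maps commuting with substitution. We say that the codomain is $\Pre$ if all these maps are required to be monotone, and $\wPre$ if they are not.
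\end{definition}

The monad $R$ is a module over itself. Finite products of modules are formed componentwise and carry the componentwise order.

\subsection{Derived Modules}

Put $X':=X+\{*\}$.

\begin{definition}[Derived Module]
The \emph{shift} of $f:X\to R(Y)$ is the map $f':X'\to R(Y')$ given by
\begin{equation}\label{eq:shift}
f'(x):=f(x)\ren{\inl}\quad(x\in X),\qquad f'(*):=\eta(*).
\end{equation}
The \emph{derived module} of $M$ is $M'(X):=M(X')$, on which $f$ acts as $f'$ does on $M$. We write $X^{(n)}$ and $f^{(n)}$ for the $n$--fold iterates.
\end{definition}

\section{2--Signatures and their Representations}\label{sec:signatures}

\subsection{Arities, 1--Signatures and their Representations}

\begin{definition}[Arity, 1--Signature]
An \emph{arity} is a finite list of natural numbers. A \emph{1--signature} $S$ is a small set of \emph{constructors}, each with an arity. Throughout, $s$ denotes a constructor and $[n_1,\dots,n_m]$ its arity.
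\end{definition}

\begin{definition}[Representation of a 1--Signature]\label{def:rep}
A \emph{representation} of $S$ is a monad $R$ on $\Delta$ with a morphism of modules with codomain $\Pre$ for each constructor $s$. Explicitly, this is a family of monotone maps
\[ s^R:R(X^{(n_1)})\times\dots\times R(X^{(n_m)})\to R(X) \]
such that
\begin{equation}\label{eq:constr}
s^R(p_1,\dots,p_m)[f]=s^R\bigl(p_1[f^{(n_1)}],\dots,p_m[f^{(n_m)}]\bigr).
\end{equation}
A \emph{morphism of representations} is a morphism of monads $h:Q\to R$ with $h(s^Q(p_1,\dots,p_m))=s^R(h(p_1),\dots,h(p_m))$ for all $s$.
\end{definition}

\begin{definition}[Terms]
The sets $T(X)$ of \emph{terms} are generated by two rules: $\var(x)\in T(X)$ for $x\in X$, and $s(t_1,\dots,t_m)\in T(X)$ for $t_i\in T(X^{(n_i)})$. The \emph{value} $\val{t}_R\in R(X)$ of $t\in T(X)$ in a representation $R$ is obtained by reading $\var$ as $\eta$ and $s$ as $s^R$.
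\end{definition}

Terms are finite trees with labels in a small set, so $T(X)$ is small. We put no further structure on $T$.

\subsection{Inequations over 1--Signatures}

\begin{definition}[$S$--Module, Half--Equation]
An \emph{$S$--module} $U$ assigns to each representation $R$ an $R$--module $U(R)$ with codomain $\wPre$. To each morphism $h:Q\to R$ it assigns, functorially, maps $U(h):U(Q)(X)\to U(R)(X)$ with $U(h)(y[f])=U(h)(y)[h\circ f]$.

A \emph{half--equation} $\alpha:U\to V$ is a family of module morphisms $\alpha^R:U(R)\to V(R)$ such that, for every $h:Q\to R$,
\begin{equation}\label{eq:natural}
V(h)\circ\alpha^Q=\alpha^R\circ U(h).
\end{equation}
\end{definition}

\begin{definition}[Classic $S$--Module]
The \emph{classic} $S$--modules are those built from $\Theta:R\mapsto R$ and the terminal $S$--module by derivation and binary products.
\end{definition}

Derivation distributes over products. Hence a classic $V$ has the form
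\begin{equation}\label{eq:classic}
V(R)(X)=R(X^{(k_1)})\times\dots\times R(X^{(k_r)}),
\end{equation}
where the order is componentwise and $V(h)$ applies $h$ in each component.

\begin{definition}[Inequation, 2--Signature]
An \emph{$S$--inequation} $\alpha\le\gamma:U\to V$ is a pair of half--equations from $U$ to $V$. A representation $R$ \emph{satisfies} it if $\alpha^R(y)\le\gamma^R(y)$ for all $X$ and all $y\in U(R)(X)$.

A \emph{2--signature} $(S,A)$ is a 1--signature $S$ with a set $A$ of $S$--inequations. Its \emph{representations} are the representations of $S$ that satisfy every member of $A$. They form a full subcategory of the representations of $S$.
\end{definition}

\begin{example}\label{ex:beta}
The 2--signature $\Lambda\beta$ has constructors $\app$ of arity $[0,0]$ and $\abs$ of arity $[1]$. Its one inequation goes from $\Theta'\times\Theta$ to $\Theta$ and reads
\[ \app(\abs(p),q)\le p[*:=q], \]
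where $*:=q$ is the map sending $*$ to $q$ and each $x\in X$ to $\eta(x)$.
\end{example}

\subsection{Initiality for 2--Signatures}\label{sec:initiality}

\begin{definition}[Classic Inequation]
An inequation $\alpha\le\gamma:U\to V$ is \emph{classic} if $V$ is classic. Nothing is assumed about $U$.
\end{definition}

\begin{theorem}[\citealp{ahrens16}]\label{thm:main}
Let $(S,A)$ be a 2--signature all of whose inequations are classic. Then $(S,A)$ has an initial representation.
\end{theorem}

\begin{proof}
We form the product of all representations, pass to its definable part, and show that this part satisfies $A$ and is initial.

\step{The product}
Let $R$ range over all representations of $(S,A)$, and put
\[ P(X):=\prod_R R(X). \]
Define the order, the variables and the constructors componentwise. For $f:X\to P(Y)$ with components $f_R:X\to R(Y)$, put $p[f]:=(p_R[f_R])_R$. Renaming and shift are defined from variables and substitution, so they too are computed componentwise. Hence $P$ satisfies \eqref{eq:monad} and \eqref{eq:constr}, and its substitution maps and constructors are monotone. Thus $P$ meets all the requirements on a representation of $S$ except smallness.

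\step{The definable part}
Call $p\in P(X)$ \emph{definable} if $p=(\val{t}_R)_R$ for some $t\in T(X)$, and let $I(X)$ be the set of definable elements. Equivalently, $I$ is the least subfamily of $P$ that contains the variables and is closed under the constructors. We may therefore argue by induction on definable elements.

\begin{lemma}\label{lem:closure}
If $p\in I(X)$ and $f:X\to I(Y)$, then $p[f]\in I(Y)$.
\end{lemma}

\begin{proof}[Proof of Lem.~\ref{lem:closure}]
Call an element of $P$ \emph{stable} if all its renamings are definable. By \eqref{eq:rename}, variables are stable, renamings of stable elements are stable, and stable elements are definable. So by \eqref{eq:shift}, if $f$ takes stable values, then so does every $f^{(n)}$.

We claim that $p[f]$ is definable whenever $p$ is definable and $f$ takes stable values. We use induction on $p$, for all $f$ at once. If $p=\eta(x)$, then $p[f]=f(x)$ is stable, hence definable. If $p=s^P(p_1,\dots,p_m)$, then each $p_i[f^{(n_i)}]$ is definable by the induction hypothesis, and so is $p[f]$ by \eqref{eq:constr}.

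Applied to $f=\eta\circ u$, the claim shows that every definable element is stable. The claim therefore covers every $f$ with definable values.
\end{proof}

So $I$ is closed under all the operations of $P$ and, with the induced order, inherits its axioms. Each $I(X)$ is in bijection with a quotient of the small set $T(X)$, and we identify it with that quotient. Thus $I$ is a representation of $S$. By construction the projections $\pi_R:I\to R$ are morphisms of representations, and
\begin{equation}\label{eq:order}
p\le q\ \text{ in } I(X)\quad\Longleftrightarrow\quad \pi_R(p)\le\pi_R(q)\ \text{ for all } R.
\end{equation}

\step{$I$ satisfies $A$}
Let $\alpha\le\gamma:U\to V$ be in $A$, and let $y\in U(I)(X)$. Every $R$ satisfies this inequation, so \eqref{eq:natural} gives
\[ V(\pi_R)\bigl(\alpha^I(y)\bigr)=\alpha^R\bigl(U(\pi_R)(y)\bigr)\le\gamma^R\bigl(U(\pi_R)(y)\bigr)=V(\pi_R)\bigl(\gamma^I(y)\bigr). \]
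Applying \eqref{eq:order} in each of the components \eqref{eq:classic}, we get $\alpha^I(y)\le\gamma^I(y)$.

\step{Initiality of $I$}
For each $R$ we have the morphism $\pi_R:I\to R$. Any morphism $I\to R$ preserves variables and constructors, so it agrees with $\pi_R$ by induction on definable elements.
\end{proof}

\subsection{The Initial Representation}\label{sec:description}

The theorem is now proved. We add that $I$ is the expected language.

\begin{proposition}\label{prop:terms}
The map $T(X)\to I(X)$, $t\mapsto(\val{t}_R)_R$, is bijective. Under this bijection, the substitution of $I$ is the usual capture--avoiding substitution, and the order of $I$ is the least one that makes the terms a representation of $(S,A)$.
\end{proposition}

\begin{proof}
The map is surjective by definition. For injectivity we fix $X$ and give a representation $K$ of $(S,A)$ in which every $t\in T(X)$ can be read off from its value.

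Write $X^{(\ell)}=X+\{*_0,\dots,*_{\ell-1}\}$. Let $B$ be the set of trees $b::=x\mid s(b_1,\dots,b_m)$ with $x\in X+\{*_0,*_1,\dots\}$. Each $T(X^{(\ell)})$ is a subset of $B$ once we omit the symbol $\var$. Let $D:=B^{\mathbb N}$, and let $c(x)\in D$ be the constant sequence with value $x$.

Let $K(Y)$ be the set of maps $D^Y\to D$, with the preorder that relates any two elements. All monotonicity conditions are then vacuous, and so are all classic inequations, by \eqref{eq:classic}. Define
\[ \eta(y)(\rho):=\rho(y),\qquad p[f](\rho):=p(\rho_f),\qquad\text{where } \rho_f(y):=f(y)(\rho). \]
The laws \eqref{eq:monad} hold by unfolding. Write elements of $D^{Y^{(n)}}$ as $(\rho,d_1,\dots,d_n)$ with $\rho\in D^Y$, and define
\begin{align*}
s^K(p_1,\dots,p_m)(\rho)(\ell)&:=s(b_1,\dots,b_m),\\
\text{where}\quad b_i&:=p_i\bigl(\rho,c(*_\ell),\dots,c(*_{\ell+n_i-1})\bigr)(\ell+n_i).
\end{align*}
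By \eqref{eq:shift} we have $(\rho,d)_{f'}=(\rho_f,d)$. So both sides of \eqref{eq:constr} send $\rho$ to $s^K(p_1,\dots,p_m)(\rho_f)$, and $K$ is a representation of $(S,A)$.

Let $c_\ell$ be the restriction of $c$ to $X^{(\ell)}$. Then
\[ \val{t}_K(c_\ell)(\ell)=t\qquad\text{for all $\ell$ and all } t\in T(X^{(\ell)}), \]
by induction on $t$. For a variable this is the definition of $c$. For a constructor it follows from $(c_\ell,c(*_\ell),\dots,c(*_{\ell+n-1}))=c_{\ell+n}$. The case $\ell=0$ gives injectivity.

Now identify $I$ with $T$. The first law of \eqref{eq:monad}, together with \eqref{eq:shift} and \eqref{eq:constr}, is the usual recursive definition of renaming and then of substitution. Finally, let $R$ be a representation of $(S,A)$ that differs from $I$ only in its order. Then $\pi_R$ fixes every term and is monotone, so the order of $R$ contains that of $I$.
\end{proof}

\begin{example}[Ex.~\ref{ex:beta} continued]
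The initial representation of $\Lambda\beta$ consists of the lambda terms. Its order is the least preorder that contains the $\beta$--rule and is preserved by $\app$, $\abs$ and substitution. A substitution instance of the $\beta$--rule is again an instance of that rule, so this preorder is many--step $\beta$--reduction.
\end{example}

\subsection{Some Remarks}

\begin{remark}[about pure syntax]
Deleting the orders from Def.~\ref{def:rep} gives the representations of \citet{hm07}. Any such representation becomes one of $(S,A)$ if we relate any two elements, and every map into it is then monotone. So $I$, with its order forgotten, is initial among them. With Prop.~\ref{prop:terms}, this recovers the theorem on which the original proof rests.
\end{remark}

\begin{remark}[about substitution]
One may also require of all representations that $p[f]\le p[g]$ whenever $f\le g$ pointwise, as \citet{ahrens19} does. This condition passes to $P$ and to $I$, and it is vacuous in $K$. Both results therefore hold for this variant, with the same proofs.
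\end{remark}

\begin{remark}[about conditional rules]
Consider a rule whose premises and conclusion are classic inequations with a common domain $U$. It asks that the conclusion hold at every $y\in U(R)(X)$ at which the premises hold. Both results remain true if $A$ contains such rules. Indeed, suppose the premises hold at $y\in U(I)(X)$. Then they hold at $U(\pi_R)(y)$, by \eqref{eq:natural} and because $V(\pi_R)$ is monotone for classic $V$. So the conclusion holds at $U(\pi_R)(y)$ for every $R$, and hence at $y$, as in the proof of Thm.~\ref{thm:main}. In $K$ every conclusion holds.
\end{remark}

\section{Conclusions \& Future Work}\label{sec:conclusion}

The initial representation of a 2--signature with classic inequations is the definable part of the product of all its representations. Seen this way, Ahrens' theorem reduces to the closure of definable elements under substitution, and initiality for pure syntax becomes a consequence.

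Unlike the original, the proof given here has not been checked in a proof assistant. A formalization would need quotients and attention to universe levels. It would also be of interest to carry the argument over to simply--typed signatures whose representations have varying sets of types.

\begin{thebibliography}{99}

\bibitem[Aczel(1980)]{aczel80}
P.~Aczel. Frege structures and the notions of proposition, truth and set. In \emph{The Kleene Symposium}, North--Holland, 1980.

\bibitem[Ahrens(2016)]{ahrens16}
B.~Ahrens. Modules over relative monads for syntax and semantics. \emph{Math. Structures Comput. Sci.} 26(1), 2016. arXiv:1107.5252 (2011).

\bibitem[Ahrens(2019)]{ahrens19}
B.~Ahrens. Initial semantics for reduction rules. \emph{Log. Methods Comput. Sci.} 15(1), 2019. arXiv:1212.5668.

\bibitem[Ahrens et~al.(2019)]{ahlm19}
B.~Ahrens, A.~Hirschowitz, A.~Lafont and M.~Maggesi. Modular specification of monads through higher--order presentations. In \emph{FSCD 2019}, LIPIcs 131. arXiv:1903.00922.

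\bibitem[Ahrens et~al.(2020)]{ahlm20}
B.~Ahrens, A.~Hirschowitz, A.~Lafont and M.~Maggesi. Reduction monads and their signatures. \emph{Proc. ACM Program. Lang.} 4 (POPL), 2020. arXiv:1911.06391.

\bibitem[Altenkirch et~al.(2010)]{acu10}
T.~Altenkirch, J.~Chapman and T.~Uustalu. Monads need not be endofunctors. In \emph{FoSSaCS 2010}, LNCS 6014.

\bibitem[Altenkirch and Reus(1999)]{ar99}
T.~Altenkirch and B.~Reus. Monadic presentations of lambda terms using generalized inductive types. In \emph{CSL 1999}, LNCS 1683.

\bibitem[Atkey(2009)]{atkey09}
R.~Atkey. Syntax for free: representing syntax with binding using parametricity. In \emph{TLCA 2009}, LNCS 5608.

\bibitem[Benton et~al.(2012)]{bhkm12}
N.~Benton, C.-K.~Hur, A.~Kennedy and C.~McBride. Strongly typed term representations in Coq. \emph{J. Automat. Reason.} 49(2), 2012.

\bibitem[Berger and Schwichtenberg(1991)]{bs91}
U.~Berger and H.~Schwichtenberg. An inverse of the evaluation functional for typed $\lambda$--calculus. In \emph{LICS 1991}.

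\bibitem[Birkhoff(1935)]{birkhoff35}
G.~Birkhoff. On the structure of abstract algebras. \emph{Proc. Cambridge Philos. Soc.} 31, 1935.

\bibitem[Bloom(1976)]{bloom76}
S.~L. Bloom. Varieties of ordered algebras. \emph{J. Comput. System Sci.} 13, 1976.

\bibitem[Fiore et~al.(1999)]{fpt99}
M.~Fiore, G.~Plotkin and D.~Turi. Abstract syntax and variable binding. In \emph{LICS 1999}.

\bibitem[Hirschowitz and Maggesi(2007)]{hm07}
A.~Hirschowitz and M.~Maggesi. Modules over monads and linearity. In \emph{WoLLIC 2007}, LNCS 4576.

\bibitem[Lamiaux and Ahrens(2025)]{la25}
T.~Lamiaux and B.~Ahrens. A unified framework for initial semantics. arXiv:2502.10811, 2025.

\bibitem[Mac~Lane(1998)]{maclane}
S.~Mac~Lane. \emph{Categories for the Working Mathematician}. 2nd edition, Springer, 1998.

\bibitem[Matthes and Uustalu(2004)]{mu04}
R.~Matthes and T.~Uustalu. Substitution in non--wellfounded syntax with variable binding. \emph{Theoret. Comput. Sci.} 327, 2004.

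\bibitem[McBride(2005)]{mcbride05}
C.~McBride. Type--preserving renaming and substitution. Manuscript, 2005.

\bibitem[Sun(1999)]{sun99}
Y.~Sun. An algebraic generalization of Frege structures --- binding algebras. \emph{Theoret. Comput. Sci.} 211, 1999.

\end{thebibliography}

\end{document}
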